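\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cop}{\mbox{\rm Copeland$^{\alpha}$}}
\newcommand{\acu}{\mbox{\rm CCAC$_{\rm u}$}}
\newcommand{\wins}{\mathit{wins}}
\newcommand{\losses}{\mathit{losses}}
\newcommand{\lead}{\mathit{lead}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ontop}{\triangleright}

\title{How Many Voters Does Copeland Voting Need\\ to Resist Candidate Control?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In candidate control, an election's chair tries to change the outcome by adding,
deleting, or partitioning candidates. Faliszewski, Hemaspaandra, Hemaspaandra, and
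Rothe classified these problems for \cop{} elections and asked whether their
resistance results survive when the number of rational voters is bounded. Later
work proved hardness of adding and deleting candidates for certain constant numbers
of voters, the smallest being six. We determine the complexity of every standard
control type for every fixed number of voters, every rational $\alpha$ with
$0\le\alpha\le1$, and both winner models. Constructive control by deleting
candidates and by all four kinds of candidate partition is NP-complete from two
voters on if $\alpha<1$, and from three voters on if $\alpha=1$. Adding a limited
number of candidates is NP-complete from three voters on. Adding an unlimited
number is NP-complete if $0<\alpha<1$ and the number of voters is even and at least
four. All other cases are in~P. Our two-voter hardness results also hold for Borda
elections.
\end{abstract}

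\section{Introduction}

Many collective decisions are made by a few agents who rank many alternatives. A
hiring committee is one example, and a system that merges the rankings of several
search engines is another. Whoever organizes such an election may be able to
decide which alternatives take part, or to split them into preliminary rounds.
Bartholdi, Tovey, and Trick~\cite{btt} proposed computational hardness as a defense
against this kind of \emph{control}. They considered the constructive goal of making
a given candidate win. The destructive goal was added in~\cite{hhr}.

In a \cop{} election, a candidate earns one point per head-to-head victory and
$\alpha$ points per head-to-head tie. The case $\alpha=\frac12$ is the usual Copeland
system, and $\alpha=1$ is Llull's system. The main theorem of Faliszewski,
Hemaspaandra, Hemaspaandra, and Rothe~\cite{fhhr} (see also~\cite{fhhr-j}) classifies
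all standard control problems for these systems. In particular, all seven types of
constructive candidate control are NP-hard, except that adding an unlimited number
of candidates is easy for $\alpha\in\{0,1\}$. Their reductions use unboundedly many
rational voters, that is, voters with linear preferences. They showed that two
irrational voters can be used instead, and they left the case of boundedly many
rational voters open.

Two papers gave partial answers. Betzler and Uhlmann~\cite{bu} proved that adding
and deleting candidates are hard for Copeland$^0$ and Llull with constantly many
voters. For Copeland$^0$ they need eight voters for adding and six for deleting.
Chen, Faliszewski, Niedermeier, and Talmon~\cite{cfnt} covered every rational $\alpha$,
with 20 voters for adding and 26 for deleting. We know of no smaller bounds, and of
no earlier results on the partition problems for \cop{} with boundedly many rational
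voters. For the different problem in which each party nominates exactly one
candidate, Schlotter and Cechl\'arov\'a~\cite{sc} obtained a dichotomy by the number
of voters.

We answer the question of~\cite{fhhr} in full. All of the candidate-control
resistances hold already with four voters, and for each of them we find exactly the
numbers of voters at which it holds (assuming $\mathrm P\ne\mathrm{NP}$). Perhaps the
least expected case is that of two voters. There the majority relation is a partial
order of dimension at most two, and adding candidates is easy. Nevertheless,
deleting and partitioning candidates are NP-complete for every $\alpha<1$.

\section{Preliminaries}\label{sec:prelims}

An election consists of a finite set of candidates and a list of $n$ votes. Unless
we say otherwise, each vote is a strict linear order. Candidate $c$ \emph{defeats}
$d$ if more than half of the voters prefer $c$ to $d$. If neither defeats the other,
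they \emph{tie}. We identify a set $S$ of candidates with the election obtained by
restricting the votes to $S$. For $c\in S$, let $\wins_S(c)$ be the number of members
of $S$ that $c$ defeats, and let $\losses_S(c)$ be the number that defeat $c$. For a
fixed rational $\alpha$, $0\le\alpha\le1$, the \cop{} score of $c$ equals
$\alpha(|S|-1)$ plus the \emph{reduced score}
\begin{equation}\label{eq:reduced}
(1-\alpha)\,\wins_S(c)-\alpha\,\losses_S(c).
\end{equation}
The winners are the candidates of highest score. Thus the Llull winners are the
candidates with the fewest losses.

To treat the nonunique-winner and unique-winner models together, we say that $p$
\emph{$0$-wins} if $p$ is a winner, and that $p$ \emph{$1$-wins} if $p$ is the only
winner. Throughout, $\eps\in\{0,1\}$ denotes the winner model.

\begin{description}
\item[Name:] CCAC and \acu{} (adding candidates).
\item[Given:] Disjoint sets of registered candidates and spoilers, votes over their
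union, a registered candidate $p$, and, for CCAC only, a budget $k$.
\item[Question:] Is there a set $Y$ of spoilers (with $|Y|\le k$ for CCAC) such that
$p$ $\eps$-wins among the registered candidates and $Y$?
\end{description}

\begin{description}
\item[Name:] CCDC (deleting candidates).
\item[Given:] An election $C$, a candidate $p\in C$, and a budget $k$.
\item[Question:] Is there a set $X\subseteq C-\{p\}$ with $|X|\le k$ such that $p$
$\eps$-wins $C-X$?
\end{description}

\begin{description}
\item[Name:] CCPC-TP, CCPC-TE, CCRPC-TP, and CCRPC-TE (the \emph{partition problems}).
\item[Given:] An election $C$ and a candidate $p\in C$.
\item[Question:] Can $C$ be split into two possibly empty parts $C_1$ and $C_2$ so that
$p$ $\eps$-wins the final round? Under partition (PC), the finalists are the
survivors of subelection $C_1$ and all members of $C_2$. Under run-off partition
(RPC), they are the survivors of the two subelections $C_1$ and $C_2$. With ties
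promoting (TP), every winner of a subelection survives. With ties eliminating
(TE), only a unique winner survives.
\end{description}

All of these problems are in NP. A system is \emph{resistant} to a control type if
that type of control can sometimes achieve a goal that was not already met, and the
associated problem is NP-hard. In all of our reductions, $p$ fails to $\eps$-win when
the chair does nothing, so our hardness results are resistance results.

A \emph{block} is a set of candidates that is consecutive in every vote. When an
election $F$ is listed as a block in the $i$th vote of a larger election, its
candidates appear there in the order of $F$'s own $i$th vote.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item[(a)] Adding two mutually reversed votes changes no head-to-head result. Hence
hardness for $n$ voters implies hardness for $n+2$ voters.
\item[(b)] For odd $n$ there are no head-to-head ties, so $\alpha$ is irrelevant.
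\item[(c)] The members of a block $F$ all earn the same points from candidates outside
$F$. Hence, if $p\in F$ $\eps$-wins $S$, then $p$ $\eps$-wins $S\cap F$.
\end{enumerate}
\end{observation}

We reduce from 3-SAT, from independent set, and from the following problem, which
is NP-hard because it contains 3-Partition~\cite{gj}.

\begin{description}
\item[Name:] Exact bin packing.
\item[Given:] Positive integers $a_1,\dots,a_T,w,B$, in unary, with $\sum_t a_t=wB$.
\item[Question:] Can the $a_t$ be distributed over $w$ bins so that each bin has sum $B$?
\end{description}

\section{Control}

\subsection{Overview of Results}

\begin{theorem}\label{thm:main}
Fix an integer $n\ge1$ and a rational $\alpha$, $0\le\alpha\le1$. For \cop{} elections
with exactly $n$ rational voters, each constructive candidate-control problem has
the complexity shown in Table~\ref{tab:main}. This holds in both winner models.
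\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $n=1$ & \multicolumn{2}{c|}{$n=2$} & odd $n\ge3$ & \multicolumn{2}{c|}{even $n\ge4$}\\
\cline{2-7}
Control type & all $\alpha$ & $\alpha<1$ & $\alpha=1$ & all $\alpha$
 & $\alpha\in\{0,1\}$ & $0<\alpha<1$\\
\hline
\acu     & P & P & P & P & P & R\\
CCAC     & P & P & P & R & R & R\\
CCDC     & P & R & P & R & R & R\\
CCRPC-TP & P & R & P & R & R & R\\
CCRPC-TE & P & R & P & R & R & R\\
CCPC-TP  & P & R & P & R & R & R\\
CCPC-TE  & P & R & P & R & R & R\\
\hline
\end{tabular}
\caption{\label{tab:main}\cop{} with exactly $n$ rational voters. R means resistant
(NP-complete), and P means solvable in polynomial time.}
\end{table}

The control types not in the table are known to be in P for each fixed $n$.
Destructive candidate control is in P even for unbounded $n$~\cite[Theorem~3.1]{fhhr},
and voter control with $n$ voters in total can be solved by exhaustive search. So
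Theorem~\ref{thm:main} completes the classification of all 22 control types for every
fixed number of voters.

The theorem also settles the case of irrational voters, who state an arbitrary
preference for each pair of candidates. Hardness for two such voters is
from~\cite{fhhr}.

\begin{corollary}\label{cor:irr}
Fix $n\ge1$ and $\alpha$. With exactly $n$ irrational voters, CCAC, CCDC, and the four
partition problems for \cop{} are NP-complete. \acu{} is NP-complete if $n$ is even and
$0<\alpha<1$, and is in P otherwise.
\end{corollary}

For Borda elections, CCDC was known to be hard with ten voters~\cite{cfnt}. We obtain
the least possible number.

\begin{corollary}\label{cor:borda}
For Borda elections with two voters, CCDC and the four partition problems are
NP-complete in both winner models.
\end{corollary}

Section~\ref{sec:easy} gives the algorithms. Sections~\ref{sec:two}--\ref{sec:four}
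give the reductions, and Section~\ref{sec:assemble} puts the pieces together. Every
theorem below holds in both winner models.

\subsection{Polynomial-Time Cases}\label{sec:easy}

The Llull part of the next lemma was also used in~\cite{sc}.

\begin{lemma}\label{lem:two}
With two voters, defeat is transitive and every winner is undefeated. For $\alpha=1$,
all undefeated candidates win. For $\alpha<1$, the winners are the candidates with the
most wins.
\end{lemma}

\begin{proof}
Here $c$ defeats $d$ exactly if both voters prefer $c$, which is a transitive relation.
So if $c$ defeats $d$, then $c$ has more wins and fewer losses than $d$, and hence a
higher score. Thus both the score and the number of wins are maximized only by
undefeated candidates. For these, \eqref{eq:reduced} equals $(1-\alpha)\wins(c)$.
\end{proof}

\begin{theorem}\label{thm:easy}
For two voters, all seven problems are in P if $\alpha=1$, and CCAC and \acu{} are in P
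if $\alpha<1$.
\end{theorem}

\begin{proof}
Let $\alpha=1$. Call a candidate $q\ne p$ \emph{bad} if $q$ defeats $p$ (for $\eps=0$), or
if $p$ does not defeat $q$ (for $\eps=1$). By Lemma~\ref{lem:two}, $p$ $\eps$-wins an
election containing $p$ exactly if no bad candidate is present. So adding candidates
never helps, and CCDC asks whether there are at most $k$ bad candidates.

For the partition problems it suffices to test $(C_1,C_2)=(C-\{p\},\{p\})$. Suppose this
partition fails. Then some bad $q$ survives $C-\{p\}$, so $q$ is undefeated there (TP)
or defeats everyone else there (TE). Consequently $q$ survives every subelection that
contains $q$ but not $p$. Now consider a subelection containing both. As $p$ does not
defeat $q$, under TP $q$ survives, and under TE $p$ does not. So every partition
eliminates $p$ or lets $q$ into the final round.

Now let $\alpha<1$, let $C$ be the set of registered candidates, and let $P$ be the set of
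spoilers that $p$ defeats. Withdrawing a spoiler outside $P$ preserves the wins of $p$
and increases nobody's wins, so we may assume $Y\subseteq P$. If a registered candidate
defeats $p$, we reject. Candidates that $p$ defeats always have fewer wins than $p$. Each
registered $c$ that ties with $p$ imposes the condition
\[
|Y\cap S_c|\ge\wins_C(c)-\wins_C(p)+\eps,
\]
where $S_c$ is the set of members of $P$ that $c$ does not defeat. One voter prefers $c$
to $p$, and thus to all of $P$. So $S_c$ is an initial segment of the other voter's
order on $P$. The sets $S_c$ therefore form two chains under inclusion. The incidence
matrix of a union of two laminar families is totally unimodular
\cite[Chapter~41]{schrijver}. Hence linear programming, with variables in $[0,1]$, finds a
smallest feasible $Y$ or shows that none exists.
\end{proof}

\subsection{Resistance with Two Voters}\label{sec:two}

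In this section $n=2$ and $\alpha<1$, so the winners are the candidates with the most
wins.

We need some notation for two-voter elections. In the \emph{sum} $F+F'$, voter~1 ranks
block $F$ above block $F'$ and voter~2 does the opposite, so all contests between the
blocks are ties. In $F\ontop F'$, both voters rank $F$ above $F'$. An \emph{antichain}
is a sum of single candidates, and a \emph{chain} is an election with two equal votes.
We also describe elections by placing candidates or blocks at points of the plane.
Voter $i$ then ranks them by decreasing $i$th coordinate.

For an election $L$, let $\tau_b(L)$ be the least number of candidates that must be
deleted so that every remaining candidate has at most $b$ wins. Our first goal is to
show that this number is hard to compute. We begin by expressing bin packing through
sums over a sliding window. Given $N$ and $w$, define the \emph{windows}
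\[
I_j=\{j-w+1,\dots,j\}\cap\{1,\dots,N\},\qquad 1\le j\le N+w-1.
\]
Each of $1,\dots,N$ lies in exactly $w$ windows. We write $y(I)=\sum_{i\in I}y_i$ and
$\mathbb N=\{0,1,\dots\}$.

\begin{lemma}\label{lem:window}
Given $N$, $w$, and $H$ in unary and sets $A_1,\dots,A_{N+w-1}\subseteq\{0,\dots,H\}$, it is
NP-hard to decide whether some $y\in\mathbb N^N$ satisfies $y(I_j)\in A_j$ for all $j$.
\end{lemma}

\begin{proof}
Take an instance of exact bin packing, and let $Q=wB+1$, $H=2Q$, and $N=2Tw$. For
$1\le t\le T$, put $c_{2t-1}=Q+a_t$ and $c_{2t}=-Q$. Let $\sigma_r=c_1+\dots+c_r$, with
$\sigma_0=0$. For $1\le r\le2T$ and $1\le i<w$, define
\[
A_{(r-1)w+i}=\{\sigma_{r-1},\sigma_r\},\qquad A_{rw}=\{\sigma_r\},\qquad
A_{N+i}=\{(w-i)B\}.
\]
Cut $y$ into consecutive vectors $y^1,\dots,y^{2T}$ of length $w$, and let $y^0=0$. For
$1\le i\le w$,
\[
y(I_{(r-1)w+i})=\sum_{l=1}^{w}y^{r-1}_l+\sum_{l=1}^{i}(y^r_l-y^{r-1}_l).
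\]
So the conditions for $j\le N$ say exactly that, for each $r$, the vector $y^r-y^{r-1}$
has total $c_r$ and all of its prefix sums lie in $\{0,c_r\}$. Given these conditions,
$y^{2T}$ has total $wB$, and the conditions for $j>N$ say exactly that
$y^{2T}=(B,\dots,B)$.

Suppose a packing puts each $a_t$ into bin $i_t$. Add $Q+a_t$ to coordinate $i_t$ in step
$2t-1$, and subtract $Q$ from it in step $2t$. The resulting $y$ meets all conditions.

Conversely, let $y$ meet all conditions. Then each entry of $y^r-y^{r-1}$ is $0$ or
$\pm c_r$. The entries of $y^{2t-2}$ are at most $\sigma_{2t-2}<Q$, so none of them can
fall by $Q+a_t$. Hence step $2t-1$ raises exactly one coordinate $i_t$ by $Q+a_t$ and
changes nothing else. Afterwards only coordinate $i_t$ is large enough to fall by $Q$.
Since step $2t$ has total $-Q$, it lowers this coordinate by $Q$ and changes nothing
else. The two steps together add $a_t$ to one coordinate. As $y^{2T}=(B,\dots,B)$, the
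indices $i_t$ form a packing.
\end{proof}

Deletions can only express lower bounds on window sums. The next proof overcomes this
with penalties that decrease as a window's sum grows, and whose linear parts exactly
cancel the cost of the deletions. Its first step produces a covering problem with
penalties, related to the partial interval multicover problem studied in~\cite{ltzc}.

\begin{lemma}\label{lem:trim}
Given a two-voter election $L$ and unary integers $k\ge1$ and $b\ge2k+3$, it is NP-hard to
decide whether $\tau_b(L)\le k$.
\end{lemma}

\begin{proof}
Take an instance from Lemma~\ref{lem:window}, and let $k=(N+w-1)H$.

\emph{Step 1: demands.} For $s\in\mathbb N$, let $\chi_j(s)$ be $0$ if $s\in A_j$ and $1$
otherwise, and let
\[
\varphi_j(s)=\max\{0,\;H-s+\chi_j(s)\}.
\]
This function is nonincreasing and vanishes for $s\ge H+1$. For each real $t\ge0$,
\begin{equation}\label{eq:phi}
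\varphi_j(\lfloor t\rfloor)\ge H-t,\quad\text{with equality if and only if }t\in A_j.
\end{equation}
A \emph{demand} is a pair $(j,d)$, and $x\in\mathbb N^N$ \emph{meets} it if $x(I_j)\ge d$.
For each $j$ and each $s\in\{1,\dots,H+1\}$, create $\varphi_j(s-1)-\varphi_j(s)$ copies of
the demand $(j,ws)$. Let $\cost(x)$ be $\sum_ix_i$ plus the number of unmet demands. By
telescoping and~\eqref{eq:phi},
\[
\cost(x)=\sum_ix_i+\sum_j\varphi_j\bigl(\lfloor x(I_j)/w\rfloor\bigr)
\ \ge\ \sum_ix_i+\sum_j\bigl(H-x(I_j)/w\bigr)=k.
\]
Equality holds exactly if $x(I_j)/w\in A_j$ for all $j$. In that case each $x_j$ is a
multiple of $w$, by induction on $j$, because $j$ is the last element of $I_j$. So
$\cost(x)\le k$ if and only if $x=wy$ for a solution $y$ of the given instance. The
entries of such an $x$ are at most $\mu=wH$.

\emph{Step 2: the election.} Let $b=\mu N+2k+3$. For $1\le i\le N$, place an antichain $P_i$
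of $\mu$ candidates at $(i,-i)$. For each demand $e=(j,d)$, create a candidate $z_e$ and an
antichain $F_e$ of $b+d-\mu|I_j|$ \emph{fillers}. For each $j$, place the sum of the
elections $z_e\ontop F_e$, over all demands $e$ on window $j$, at
$(j+\frac12,\,w-j-\frac12)$. This defines $L$.

The block at this last point defeats $P_i$ exactly if $i\in I_j$, and all other contests
between blocks at different points are ties. So members of $P_i$ have no wins, and
fillers have at most $\mu N\le b$ wins. For $e=(j,d)$, candidate $z_e$ defeats exactly the
$b+d$ members of $F_e\cup\bigcup_{i\in I_j}P_i$.

If $\cost(x)\le k$, delete $x_i$ members of each $P_i$, and delete $z_e$ for each unmet
demand $e$. This shows $\tau_b(L)\le k$. Conversely, suppose that deleting $X$ leaves
everyone with at most $b$ wins. Start with $x_i=|X\cap P_i|$. For each filler in $X$, add
one to some coordinate in the window of its demand. If $z_e\notin X$, where $e=(j,d)$, then
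$X$ contains at least $d$ candidates that $z_e$ defeats, so $x$ meets $e$. Hence
$\cost(x)\le|X|$.
\end{proof}

\begin{theorem}\label{thm:two-dc}
For $\alpha<1$, CCDC is NP-hard with two voters.
\end{theorem}

\begin{proof}
Given $(L,k,b)$ as in Lemma~\ref{lem:trim}, let $E_\eps=L+(p\ontop D)$, where $D$ is an
antichain of size $b+\eps$. Deleting members of $D$ takes wins from $p$ alone. So $p$ can be
made to $\eps$-win by at most $k$ deletions if and only if $\tau_b(L)\le k$.
\end{proof}

For the partition problems we use an idea from~\cite{fhhr}. The candidates to be
deleted are sent to a subelection without $p$, where a race between two auxiliary
candidates limits their number. The winner model needed for the underlying deletion
instance is
\begin{equation}\label{eq:delta}
\delta=\eps\ \text{ for PC},\qquad \delta=1\ \text{ for RPC-TE},\qquad
\delta=0\ \text{ for RPC-TP}.
\end{equation}

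\begin{theorem}\label{thm:two-part}
For $\alpha<1$, all four partition problems are NP-hard with two voters.
\end{theorem}

\begin{proof}
Take $(L,k,b)$ as in Lemma~\ref{lem:trim}.

\emph{Case 1: all variants except CCRPC-TP with $\eps=1$.} Let $F=E_\delta$ be the election
from the previous proof, and form
\[
(h\ontop F)+(r\ontop K),
\]
where $K$ is an antichain of size $k+1$ for TP and of size $k$ for TE.

Suppose $p$ $\delta$-wins $F-X$, where $|X|\le k$. For TP, take $C_1=\{h,r\}\cup X\cup K$. Its
only winner is $r$. For TE, take $C_1=\{h,r\}\cup X\cup K'$, where $K'\subseteq K$ and
$|K'|=|X|$. Then $h$ and $r$ both win and nobody survives. In both cases $C_2$ consists of
$F-X$ and possibly some members of $K$. Under PC, the final round is $F-X$ together with
candidates who tie with everyone there. These have no wins, while $p$ has at least
$b-k>0$, so $p$ $\eps$-wins. Under RPC-TE, $p$ is the only finalist. Under RPC-TP, the
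finalists are $r$ and the winners of $F-X$. They all tie with each other, so $p$ is a
winner.

Conversely, take a successful partition. As $h$ defeats $p$, candidate $p$ wins no
election containing $h$. So $h$ is eliminated in a first-round subelection $S$ with
$p\notin S$. Let $X=S\cap F$. In $S$, candidate $h$ has $|X|$ wins and members of $X$ have
fewer. Therefore some member of $K\cup\{r\}$ has more than $|X|$ wins (TP) or at least $|X|$
wins (TE). Either way $|X|\le k$, and no member of $X$ survives. Apply
Observation~\ref{obs:basic}(c) to the final round (PC) or to the subelection containing $p$
(RPC). It shows that $p$ $\delta$-wins $F-X$.

\emph{Case 2: CCRPC-TP with $\eps=1$.} Let $L'=L+L$ consist of two disjoint copies of $L$,
so that $\tau_b(L')=2\tau_b(L)$. Put $\kappa=2k+1$ and $s=b+\kappa+2$. Let $J$ and $J'$ each be
a sum of $s$ chains with $\kappa+2$ candidates per chain. Let $R$ be a sum of $\kappa$
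\emph{stars}, each consisting of a center placed above an antichain of size $s$. With
antichains $D$ and $K$ of sizes $b$ and $\kappa$, form
\[
\bigl(g\ontop(L'+J)\bigr)\;+\;\bigl(g'\ontop(R+J')\bigr)\;+\;
\bigl(p\ontop(D+(r\ontop K))\bigr).
\]

Suppose $\tau_b(L)\le k$, and let $X\subseteq L'$ witness $\tau_b(L')\le\kappa-1$. Let $C_2$
consist of $g$, $g'$, $r$, $K$, $X$, and the centers of the stars. Its winners are $g'$ and
$r$, with $\kappa$ wins each. In the complement $C_1$, candidate $p$ has $b$ wins, members of
$L'-X$ have at most $b$, and all others have at most $\kappa+1<b$. So the finalists are $p$,
$g'$, $r$, and some pairwise tied members of $L'$. The only contest among them that is not
a tie is the victory of $p$ over $r$. Hence $p$ is the unique winner.

Conversely, take a successful partition, say with $p\in C_1$. Since $p$ defeats only $s-1$
candidates in all, nobody has $s$ or more wins in $C_1$. So every star meets $C_2$. In
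particular $C_2$ is nonempty, and $p$ is not the only finalist. As the unique winner, $p$
must then defeat some finalist $f$. This $f$ cannot be a winner of $C_1$, so it is a winner
of $C_2$. Since $f\in D\cup K\cup\{r\}$, nobody has more than $\kappa$ wins in $C_2$.

It follows that each of the chains forming $J$ and $J'$ meets $C_1$. Hence $g,g'\in C_2$,
since either would have at least $s$ wins in $C_1$. Every star meets $C_2$, so $g'$ has at
least $\kappa$ wins there. This forces $f=r$ and $K\subseteq C_2$. Therefore $p$ has at most $b$
wins in $C_1$, and so does every member of $L'\cap C_1$. Finally, $g$ defeats all of
$L'\cap C_2$, so $|L'\cap C_2|\le\kappa$. Thus $2\tau_b(L)\le2k+1$, that is, $\tau_b(L)\le k$.
\end{proof}

\subsection{Resistance of Llull Voting with Three or Four Voters}\label{sec:llull}

In this section $n\in\{3,4\}$ and $\alpha=1$, so the winners are the candidates with the
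fewest losses. We first put 3-SAT into a form that needs only two linear orders.

Take a formula with $m\ge1$ clauses of three literals each, and write every literal twice
in its clause. There are now $k=6m$ literal occurrences. For each occurrence $o$, create two
\emph{items} $t_o$ and $f_o$, and let $U$ be the set of all items.

The first order $u_1,\dots,u_{2k}$ lists $U$ variable by variable. The segment of a variable
contains $t_o,f_o$ for each of its positive occurrences $o$, followed by $f_o,t_o$ for each
of its negative occurrences $o$. A \emph{link} is a set $\{u_i,u_{i+1}\}$ lying within one
segment. Each link $S$ has \emph{quota} $d_S=1$.

The second order $\prec$ lists $U$ clause by clause, giving a clause's six $t$-items and
then its six $f$-items. The $j$th \emph{clause set} $S$ is the initial segment of $\prec$
that ends with the last $t$-item of clause $j$. Its quota is $d_S=6(j-1)+1$.

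\begin{lemma}\label{lem:sat}
Every $X\subseteq U$ that meets all links has $|X|\ge k$. If some $X\subseteq U$ with $|X|=k$
satisfies $|X\cap S|\ge d_S$ for all links and clause sets $S$, then the formula is
satisfiable. If the formula is satisfiable, then there is such an $X$ for which the
inequalities for the clause sets are strict.
\end{lemma}

\begin{proof}
The $k$ pairs $\{t_o,f_o\}$ are disjoint links, which proves the first claim. Suppose $X$
has size $k$ and meets all quotas. Then it contains exactly one item of each pair. If it
contains the earlier item of a pair in the first order, it omits the later one. So it
contains the earlier item of the next pair in the segment, and so on. Thus $X$ never
contains the $t$-items of both a positive and a negative occurrence of a variable. The
quota of the $j$th clause set says that $X$ contains a $t$-item of clause $j$. So the
formula is satisfiable.

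Given a satisfying assignment, take $t_o$ for true occurrences and $f_o$ for false ones.
This takes every other item of each segment, and at least two $t$-items of each clause.
\end{proof}

For padding we use a \emph{cyclic block of order $M$}. It consists of $n$ groups of $M$
candidates, and voter $i$ lists the groups in cyclic order starting from the $i$th. Each
group is preferred to its cyclic successor by $n-1>n/2$ voters, so every member has at
least $M$ losses within the block. These blocks play the role of the padding elections
of~\cite{fhhr} and the flat elections of~\cite{sc}.

\begin{construction}\label{con:llull}
There is a deletion version and an addition version. The \emph{contenders} are $p$ and one
\emph{rival} $z_S$ for each link and each clause set $S$. The addition version has one more
rival $z_\emptyset$, with quota $d_\emptyset=0$.
\begin{enumerate}
\item For votes 1 and 2, place $u_i$ at $(i,-i)$ and the rival of a link $\{u_i,u_{i+1}\}$ at
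$(i+\frac32,\,-i+\frac12)$. Take the sum of this election and an antichain formed by the
other contenders.
\item Vote 3 lists the items in the reverse of $\prec$, with each clause rival $z_S$ inserted
so that the items below it are exactly those of $S$. The remaining rivals come last.
In the deletion version, $p$ is inserted just below the last item. In the addition
version, $p$ is inserted at the top.
\item Each contender $z$ gets $\beta_z$ \emph{boosters}, where $\beta_z$ is chosen below. They
are inserted immediately below $z$ in votes 1 and 2, and at the top of vote 3.
\item Let $M$ be the number of candidates so far. Each item and each booster $c$ gets its own
cyclic block $G_c$ of order $M$. It is inserted immediately above $c$ in votes 1 and 2, and
at the bottom of vote 3.
\item If $n=4$, vote 4 lists the blocks $G_c$, then the items and boosters, and then the
contenders in the order they have in vote 3.
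\end{enumerate}
\end{construction}

Say that $c$ \emph{dominates} $d$ if voters 1 and 2 both prefer $c$ to $d$. No contender is
dominated. Apart from members of the cyclic blocks, a contender dominates only its own
boosters and, if it is a link rival, the two items of its link. Also, whenever voter 3
prefers a candidate to a contender, so does voter 4. Hence, for both values of $n$,
\begin{equation}\label{eq:rule}
\text{$c$ defeats a contender $z$}\iff
\text{voter 3 prefers $c$ to $z$ and $z$ does not dominate $c$.}
\end{equation}
In particular, the items that defeat $z_S$ are those of $U-S$. All items defeat $p$ in the
deletion version, and none does in the addition version. A booster of $z$ defeats every
contender except $z$.

No member of a cyclic block defeats a contender, so $p$ has fewer than $M$ losses. On the
other hand, $c$ loses to all of $G_c$, and members of $G_c$ have at least $M$ losses. So, as
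long as only items are removed, every noncontender has more losses than $p$.

For a rival $z$, let $\lead(z)=\losses(p)-\losses(z)$. For $p$ to $\eps$-win, it is necessary
that $\lead(z)\le-\eps$ for all rivals present. If only items have been removed, this is also
sufficient. The boosters contribute $\beta_z-\beta_p$ to $\lead(z)$, and the cyclic blocks
contribute nothing. So we can give the rivals any polynomially bounded integer leads in the
full election, using polynomially many boosters.

\begin{theorem}\label{thm:llull-ac}
For $\alpha=1$ and $n\in\{3,4\}$, CCAC is NP-hard.
\end{theorem}

\begin{proof}
Use the addition version, with $\lead(z_S)=d_S-k-\eps$ in the full election. The spoilers are
the items, and the budget is $k$. Let $X$ be the set of items that are not added, so that the
budget condition is $|X|\ge k$. The absence of $X$ spares $z_S$ exactly $|X-S|$ losses and
spares $p$ none. Hence
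\[
\lead(z_S)=(|X|-k)+(d_S-|X\cap S|)-\eps.
\]
The rival $z_\emptyset$ forces $|X|\le k$. So the chair succeeds exactly if $|X|=k$ and $X$ meets
all quotas. Now apply Lemma~\ref{lem:sat}.
\end{proof}

\begin{theorem}\label{thm:llull-dc}
For $\alpha=1$ and $n\in\{3,4\}$, CCDC is NP-hard. Moreover, each yes-instance produced by the
reduction has a solution after which $p$ defeats every other winner.
\end{theorem}

\begin{proof}
Use the deletion version with budget $k$, and with $\lead(z_S)=d_S-\eps$ in the full election.
Deleting a set $X$ of items lowers $\lead(z_S)$ by $|X\cap S|$. If the formula is satisfiable,
delete the set $X$ from the last part of Lemma~\ref{lem:sat}. Then $p$ $\eps$-wins and all clause
rivals have negative lead. Any other winner is thus a link rival, whom $p$ defeats
by~\eqref{eq:rule}.

Conversely, let $X$ be any solution. Deleting a candidate $c\ne z$ lowers $\lead(z)$ only if $c$
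defeats $p$ but not $z$, and it then lowers it by one. By~\eqref{eq:rule}, for a link rival $z_S$
such a $c$ is a member of $S$ or a booster of $z_S$. For a clause rival $z_S$, it is a member of
$S$, a booster of $z_S$, or another clause rival.

So for every link $S$, the set $X$ contains $z_S$, a booster of $z_S$, or a member of $S$. Form
$X'\subseteq U$ from $X$ as follows. Keep the items, replace each link rival and each booster of a
link rival by an item of that link, and discard everything else. Then $X'$ meets all links, so
$k\le|X'|\le|X|\le k$ and nothing was discarded. Thus $X$ contains no clause rival and no
booster of one. It follows that $|X'\cap S|\ge|X\cap S|\ge d_S$ for every clause set $S$. By
Lemma~\ref{lem:sat}, the formula is satisfiable.
\end{proof}

\begin{theorem}\label{thm:llull-part}
For $\alpha=1$ and $n\in\{3,4\}$, all four partition problems are NP-hard.
\end{theorem}

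\begin{proof}
Let $(F,p,k)$ be an instance from Theorem~\ref{thm:llull-dc} for the winner model $\delta$ given
by~\eqref{eq:delta}. Add candidates $h$ and $r$, a cyclic block $A$ of order $k+4$, and an
arbitrary block $D$ of size $k+2$ for TP and $k+1$ for TE. The votes are
\[
\begin{array}{ll}
\text{vote 1 (and vote 4, if $n=4$):} & A>D>h>F>r,\\
\text{vote 2:} & h>r>A>D>F,\\
\text{vote 3:} & F>r>D>h>A.
\end{array}
\]
Thus $A$ defeats $D$, and $D$ defeats $h$. Each of $A$, $D$, and $h$ defeats $F$, and both $F$ and
$h$ defeat $r$. In the remaining contests between blocks, $h$ defeats $A$ and $r$ defeats
$A\cup D$ if $n=3$, and these contests are ties if $n=4$. We need two facts.

\emph{(i) If $p$ is a winner of $S$, then $h\notin S$ and $|S\cap(A\cup D)|\le1$.} Indeed, $p$ loses
to $h$ and to everyone who defeats $h$, so $h\notin S$. Suppose $\gamma=|S\cap(A\cup D)|\ge2$. Then
$p$ has at least $\gamma$ losses. These $\gamma$ candidates lose in $S$ only to each other and
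possibly to $r$. Of any two of them, one does not lose to the other, and so has at most
$(\gamma-2)+1$ losses. This is a contradiction.

\emph{(ii) Suppose $S$ contains $h$ and all but at most one member of $A\cup D$. Then only $h$ and
$r$ can be winners of $S$, and $h$ fails to survive if and only if $r\in S$ and $|S\cap F|\le k$.}
Indeed, $h$ has $|S\cap D|\le k+2$ losses, whereas each member of $A\cup D\cup F$ has at least $k+3$
losses to members of $A$. If $r$ is present, it has $|S\cap F|+1$ losses. For $h$ to be
eliminated, this number must be less than $|S\cap D|$ under TP, and at most $|S\cap D|$ under TE.
This gives the ``only if'' direction in general. We claim and use the ``if'' direction only
when $D\subseteq S$, where it follows from the same counts.

Take a successful partition. By (i), $h$ is eliminated in a first-round subelection $S$ with
$p\notin S$. The complement of $S$ is contained in an election that $p$ wins, namely the final
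round (PC) or the other subelection (RPC). By (i) again, $S$ misses at most one member of
$A\cup D$. By (ii), $X=S\cap F$ has at most $k$ members, none of whom survives. By
Observation~\ref{obs:basic}(c), $p$ $\delta$-wins $F-X$.

Conversely, let $X$ be a solution of $(F,p,k)$ as in Theorem~\ref{thm:llull-dc}. Take $C_2=F-X$,
and let $C_1$ contain everyone else. As $D\subseteq C_1$, (ii) shows that nobody but possibly $r$
survives $C_1$. This candidate loses to all of $F$. So under PC, $p$ $\eps$-wins the final round.
Under RPC, $p$ survives $C_2$ and defeats every other finalist, and hence is the unique winner.
\end{proof}

\subsection{Adding Candidates with Four Voters}\label{sec:four}

It remains to treat the addition of candidates for $\alpha<1$. We use the familiar device of
encoding a union of stars by one pair of votes (see, e.g., \cite{dkns,bachmeier}).

\begin{theorem}\label{thm:four}
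With four voters, \acu{} is NP-hard for $0<\alpha<1$, and CCAC is NP-hard for $0\le\alpha<1$.
\end{theorem}

\begin{proof}
We are given a graph with linearly ordered vertices and an integer $k\ge1$, and we ask for an
independent set of size $k$. We build an election $W$ whose candidates are the vertices, the
edges, a candidate $q$, and two sets $Q$ and $I$ whose sizes are fixed below. Regard $Q$ and $I$
as antichains, and let $E_v$ be an antichain formed by the edges with smaller endpoint $v$.
Votes 1 and 2 are those of
\[
(q\ontop Q)+I+\sum_v(E_v\ontop v).
\]
Votes 3 and 4 are defined likewise, using larger endpoints. In $W$, each edge defeats its two
endpoints, $q$ defeats $Q$, and all other contests are ties. The spoilers will be the vertices.
Let $m$ be the number of nonvertex candidates in $W$, and let $Y$ denote the set of added
vertices. We also use a block $K$ all of whose internal contests are ties.

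\emph{Case 1: $0<\alpha<1$.} Let $p=q$ and $|Q|=1+\eps$. Since $\alpha$ is a fixed rational, we can
choose $|I|$, bounded by a constant, so that
\[
|K|=2+\eps+\frac{\alpha}{1-\alpha}\,(m+k-\eps)
\]
is an integer. With a new candidate $r$, the votes are
\[
W>r>K,\qquad W>r>K,\qquad K>W>r,\qquad r>K>W.
\]
So $W$ defeats $r$, $r$ defeats $K$, and $W$ ties with $K$. The reduced scores are
\[
\begin{array}{ll}
(1-\alpha)(2+\eps) & \text{for $p$},\\
(1-\alpha)(2+\eps)+\alpha(k-\eps-|Y|) & \text{for $r$},\\
(1-\alpha)(1+|e\cap Y|) & \text{for an edge $e$},
\end{array}
\]
and at most $1-\alpha$ for everyone else. Hence $p$ $\eps$-wins if and only if $|Y|\ge k$ and $Y$ is
independent. This proves the claim for \acu. For CCAC, let the budget be the number of
spoilers.

\emph{Case 2: $\alpha=0$.} Let $|Q|=1$, $I=\emptyset$, and $|K|=m+k-1-\eps$. Let $p$ be a new candidate,
let the budget be $k$, and take the votes
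\[
p>W>K,\qquad p>W>K,\qquad K>p>W,\qquad W>K>p.
\]
Now $p$ has score $m+|Y|$, $q$ has score $m+k-\eps$, and an edge $e$ has score
$m+k-1-\eps+|e\cap Y|$. Everyone else has a lower score than $q$. So the chair succeeds within the
budget if and only if $|Y|=k$ and $Y$ is independent.
\end{proof}

\subsection{Proof of the Classification}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:easy} gives the P entries for $n=2$. It also gives those for $n=1$, because for
every $\alpha$ a single voter yields the same winners as two identical voters do under Llull's
system. By~\cite[Theorem~3.1]{fhhr}, \acu{} is in P for $\alpha\in\{0,1\}$, for any number of rational
or irrational voters and in both winner models. By Observation~\ref{obs:basic}(b), it is
therefore in P for odd $n$ and every $\alpha$.

By Observation~\ref{obs:basic}(a), each R entry need only be proved for one number of voters
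that has the right parity and is no larger than required. For $n=3$ and every $\alpha$, use
Theorems~\ref{thm:llull-ac}--\ref{thm:llull-part} and Observation~\ref{obs:basic}(b). For even $n$
and $\alpha=1$, use the same theorems with $n=4$. For even $n$ and $\alpha<1$, use
Theorems~\ref{thm:two-dc}, \ref{thm:two-part}, and~\ref{thm:four}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:irr} and~\ref{cor:borda}]
One irrational voter can reproduce the head-to-head results of any three-voter election, and
two can reproduce those of any four-voter election. With Observation~\ref{obs:basic}(a), this gives
the hardness claims of Corollary~\ref{cor:irr}. Its polynomial-time cases follow as in the
previous proof. For Corollary~\ref{cor:borda}, note that in a two-voter election each candidate's
Borda score is twice its Copeland$^{1/2}$ score.
\end{proof}

\section{Conclusions}

We have classified control of \cop{} elections for every fixed number of voters. Four rational
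voters support every candidate-control resistance that these systems have with unrestricted
electorates. Unless $\mathrm P=\mathrm{NP}$, ordinary Copeland voting resists all seven types of
constructive candidate control exactly when the number of voters is even and at least four.
With three voters it resists six of them, and with two voters it resists five. Our reductions
use large budgets, so they do not determine the parameterized complexity of CCAC and CCDC with
respect to the budget for such small electorates.

{\small
\begin{thebibliography}{99}

\bibitem{bachmeier}
G.~Bachmeier, F.~Brandt, C.~Geist, P.~Harrenstein, K.~Kardel, D.~Peters, and H.~Seedig.
$k$-Majority digraphs and the hardness of voting with a constant number of voters.
\emph{Journal of Computer and System Sciences}, 105:130--157, 2019.

\bibitem{btt}
J.~Bartholdi, III, C.~Tovey, and M.~Trick.
How hard is it to control an election?
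\emph{Mathematical and Computer Modelling}, 16(8/9):27--40, 1992.

\bibitem{bu}
N.~Betzler and J.~Uhlmann.
Parameterized complexity of candidate control in elections and related digraph problems.
\emph{Theoretical Computer Science}, 410(52):5425--5442, 2009.

\bibitem{cfnt}
J.~Chen, P.~Faliszewski, R.~Niedermeier, and N.~Talmon.
Elections with few voters: Candidate control can be easy.
\emph{Journal of Artificial Intelligence Research}, 60:937--1002, 2017. arXiv:1411.7812.

\bibitem{dkns}
C.~Dwork, R.~Kumar, M.~Naor, and D.~Sivakumar.
Rank aggregation methods for the web.
In \emph{Proc.\ WWW}, pages 613--622, 2001.

\bibitem{fhhr}
P.~Faliszewski, E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
Copeland voting fully resists constructive control. arXiv:0711.4759, 2007.

\bibitem{fhhr-j}
P.~Faliszewski, E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
Llull and Copeland voting computationally resist bribery and constructive control.
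\emph{Journal of Artificial Intelligence Research}, 35:275--341, 2009.

\bibitem{gj}
M.~Garey and D.~Johnson.
\emph{Computers and Intractability}. W.~H.~Freeman, 1979.

\bibitem{hhr}
E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
Anyone but him: The complexity of precluding an alternative.
\emph{Artificial Intelligence}, 171(5--6):255--285, 2007.

\bibitem{ltzc}
P.~Li, X.~Tu, Z.~Zhang, and Y.~Cao.
Partial interval multicover: Approximation and complexity.
\emph{Theoretical Computer Science}, 1075:115958, 2026.

\bibitem{sc}
I.~Schlotter and K.~Cechl\'arov\'a.
Candidate nomination for Condorcet-consistent voting rules.
In \emph{Proc.\ AAMAS}, 2025. arXiv:2502.03197.

\bibitem{schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}
}
\end{document}
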